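# Global well-posedness of the cubic biharmonic Schrödinger equation on the half-line down to $H^{-1/2}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider
$$
\begin{cases} iu_t-u_{xxxx}+\lambda|u|^2u=0,& t>0,\ x>0,\\ u(0,x)=u_0(x),\quad u(t,0)=f(t),\quad u_x(t,0)=g(t),\end{cases}\tag{1.1}
$$
with $\lambda\in\mathbb R$. The equation is defocusing when $\lambda<0$. The natural data space is
$$\mathbf D^s_T=H^s(\mathbb R_+)\times H^{\frac{2s+3}8}(0,T)\times H^{\frac{2s+1}8}(0,T).$$

**Known local results.** Capistrano-Filho, Cavalcante and Gallego [1] proved local well-posedness, with analytic dependence on the data, for $0\le s<\frac12$; see also Özsarı and Yolcu [2]. Compaan and Tzirakis [4] and Himonas and Yan [5] reached $s>-\frac12$. Xie and Li [6] reached $s=-\frac12$. This is the threshold for iteration arguments: on the whole line, Seong [7] proved global well-posedness for $s\ge-\frac12$ and failure of uniform continuity just below $-\frac12$.

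**Known global results.** Nonzero boundary data destroy the conservation of mass and energy. To my knowledge, global existence for (1.1) is known only in the defocusing case and for $s\ge2$. Özsarı and Yolcu [2] proved it for compatible data $u_0\in H^2$, $f,g\in H^1$, and Başakoğlu [3] extended it to higher regularity. For the second-order equation on the half-line, the recent global $L^2$ theory of Fan, Li and Liu [8] covers nonlinearities that are at most quadratic.

We lower the global threshold from $s=2$ to $s=-\frac12$. We need no smallness and no extra regularity of the boundary data. The spaces $X^s$ and the Duhamel notion of solution are defined in Sections 2 and 3.

**Theorem 1.** *Let $-\frac12\le s<\frac12$, let $T>0$ be arbitrary, and let $(u_0,f,g)\in\mathbf D^s_T$. Assume either*

*(a) $\lambda\le0$, or*

*(b) $\lambda\in\mathbb R$ and $f=0$.*

*Then (1.1) has a unique solution on the whole interval $[0,T]$. It satisfies $1_{[0,T]}u\in X^s$ and*
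$$u\in C([0,T];H^s(\mathbb R_+)),\qquad \partial_x^ju\in C_b\big([0,\infty)_x;H^{\frac{2s+3-2j}8}(0,T)\big),\quad j=0,1.\tag{1.2}$$
*The data-to-solution map is real-analytic into these spaces.*

The proof also admits initial data outside the Sobolev range of the known local theory.

**Theorem 2.** *Let $2\le q<\infty$, $u_0\in B^{-1/2}_{2,q}(\mathbb R_+)$, $f\in H^{1/4}(0,T)$ and $g\in L^2(0,T)$. Under (a) or (b), problem (1.1) has a solution in $C([0,T];B^{-1/2}_{2,q})$. It is unique in the $\ell^q$ version of $X^{-1/2}$ and depends analytically on the data.*

We make no claim about global existence in the focusing case with $f\ne0$. Local well-posedness for $s\ge-\frac12$ is not new. We reprove it because the global argument needs different norms.

**Method.** We decompose in *time* frequency, which commutes with the boundary conditions. We then control the mass of the part $v$ of the solution with time frequency at most $N^4$. The main obstacle is the boundary flux, which contains the unknown traces $v_{xx}(t,0)$ and $v_{xxx}(t,0)$. We bound it with two Morawetz estimates. The first rests on a Hardy-type inequality. The second improves the first by a normal form.

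The proof adapts several known ideas:

- local smoothing and maximal function norms [9];
- Laplace-transform boundary operators and multiplier identities for traces [10, 2];
- high–low splitting and almost conserved quantities with correction terms [11, 12, 7];
- frequency-dependent time scales [13], implemented here as frequency-dependent damping;
- frequency-localized Morawetz estimates [14].

## 2. Linear estimates

Put $\mu=-\lambda$. Implicit constants may depend on $\mu$ and $s$. Unless stated otherwise, $t\in\mathbb R$ and $x>0$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for space-time norms and inner products.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The time Fourier transform is normalized so that $i\partial_t$ becomes $\tau$. The *spectrum* of a function is its Fourier support in $\tau$. For dyadic $K\ge1$ set
$$Q_{\le K}=\chi(i\partial_t/K^4),\qquad Q_{>K}=1-Q_{\le K},\qquad Q_1=Q_{\le1},\qquad Q_K=Q_{\le K}-Q_{\le K/2}\quad(K\ge2).$$
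For $-\frac12\le s<\frac12$ define
$$\|u\|_{X^s}=\Big\|K^{s+\frac32}\|Q_Ku\|_{L^\infty_xL^2_t}+K^{s-1}\|Q_Ku\|_{L^2_xL^\infty_t}\Big\|_{\ell^2_K},\qquad \|F\|_{Y^s}=\Big\|K^{s+1}\|Q_KF\|_{L^2_xL^1_t}\Big\|_{\ell^2_K}.$$
Hölder's inequality gives $\|Q_Ku\|_{L^6_xL^3_t}\lesssim K^{-1/6}\|u\|_{X^{-1/2}}$. We therefore regard $X^s$ and $Y^s$ as subspaces of $L^6_xL^3_t$ and $L^2_xL^1_t$.

**Lemma 3.** *Let $b(t)$ have supremum norm and total variation $O(1)$. If a Banach-valued function $w$ has spectrum in $|\tau|\lesssim J^4$, then*
$$\|Q_K(bw)\|_{L^p_t}\lesssim\min\big(1,(J/K)^{4/p}\big)\|w\|_{L^p_t}.$$
*If its spectrum lies in $|\tau|\sim J^4$, then also $\|Q_{\le K}(bw)\|_{L^p_t}\lesssim(K/J)^{4/p'}\|w\|_{L^p_t}$.*

*Proof.* We have $\|Q_{>I}b\|_{L^r}\lesssim I^{-4/r}$. For $K\gg J$, only $Q_{>cK}b$ contributes, and we use $\|w\|_{L^\infty}\lesssim J^{4/p}\|w\|_{L^p}$. In the second estimate, for $K\ll J$, only $Q_{>cJ}b$ contributes. Bound the product in $L^1$ by Hölder and apply Bernstein's inequality. ∎

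By Schur's test, such $b$ are bounded multipliers on $X^s$, on $Y^s$, and on $H^\sigma(\mathbb R)$ for $0\le\sigma<\frac12$. Dominated convergence in the dyadic sum also gives
$$\|1_Iw\|\to0\quad\text{as the length of the interval } I \text{ tends to }0,\qquad w\in Y^s\text{ or }H^\sigma.\tag{2.1}$$

Let $\mathcal H=\partial_x^4$ with domain $H^4\cap H^2_0(\mathbb R_+)$. It is self-adjoint and nonnegative, with form domain $H_0^2$. By interpolation and duality, $\|(1+\mathcal H)^{s/4}\phi\|_{L^2}\sim\|\phi\|_{H^s(\mathbb R_+)}$ for $-2\le s<\frac12$.

For $\gamma\ge1$ put
$$L_\gamma=i\partial_t+i\gamma-\partial_x^4,\qquad k=(\tau+i\gamma)^{1/4},\quad 0<\arg k<\pi/4.$$
For band-limited $L^2$ data, the unique $L^2$ solution of $L_\gamma w=G$, $w(t,0)=f$, $w_x(t,0)=g$ is $w=\mathcal D_\gamma G+\mathcal B_\gamma(f,g)$, where
$$\widehat{\mathcal D_\gamma G}=(\tau+i\gamma-\mathcal H)^{-1}\hat G,\qquad \widehat{\mathcal B_\gamma(f,g)}=\frac{(\hat f+\hat g/k)e^{ikx}+(i\hat f-\hat g/k)e^{-kx}}{1+i}.$$
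The resolvent kernel is $C^2$ in $x$ and has the form
$$\frac{e^{-k|x-y|}-ie^{ik|x-y|}}{4k^3}+k^{-3}\sum_{\alpha,\alpha'\in\{i,-1\}}c_{\alpha\alpha'}e^{\alpha kx+\alpha'ky}\tag{2.2}$$
with absolute constants $c_{\alpha\alpha'}$. Both operators are causal, because their symbols are holomorphic in the upper half-plane.

Define
$$\|w\|_{S_0}=\gamma^{\frac12}\|w\|_2+\|w\|_{L^\infty_tL^2_x}+K^{\frac32}\|w\|_{L^\infty_xL^2_t}+\gamma^{\frac14}K^{\frac12}\|w\|_{L^2_tL^\infty_x}+\gamma^{\frac14}K^{-1}\|w\|_{L^2_xL^\infty_t}$$
and $\|w\|_{S(K,\gamma)}=\sum_{j=0}^3K^{-j}\|\partial_x^jw\|_{S_0}$.

**Lemma 4.** *Let $1\le\gamma\le K^4$. Suppose $f,g,G$ have spectrum in $\{|\tau|\le2K^4,\ |\tau|+\gamma\ge K^4/16\}$. Then*
$$\|\mathcal B_\gamma(f,g)\|_{S(K,\gamma)}\lesssim K^{3/2}\|f\|_{L^2}+K^{1/2}\|g\|_{L^2},$$
$$\|\mathcal D_\gamma G\|_{S(K,\gamma)}\lesssim\min\Big(\gamma^{-\frac12}\|G\|_2,\ \ \gamma^{-\frac14}K^{-\frac12}\|G\|_{L^2_tL^1_x},\ \ \gamma^{-\frac14}K\|G\|_{L^2_xL^1_t}\Big).$$

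*Proof.* Put $\ell=K^3/\gamma$ and $I_m=[m\ell,(m+1)\ell]$. On the spectrum, $|k|\sim\operatorname{Re}k\sim K$ and $\operatorname{Im}k\gtrsim1/\ell$.

*Step 1: a single wave.* Let $\hat w=e^{\alpha kx}\hat h(\tau)$ with $\alpha\in\{i,-1\}$. We claim that
$$\|1_{I_m}w\|_{S_0}\lesssim e^{-cm}K^{3/2}\|h\|_{L^2}.\tag{2.3}$$
Absorbing $e^{\alpha km\ell}$ into $\hat h$, we may take $m=0$. The first and third norms in $S_0$ are then bounded by Plancherel's theorem.

If $\alpha=-1$, or on the part of the spectrum where $\tau<K^4/32$, we have $|e^{\alpha kx}|\le e^{-cKx}$. Hence $\|\partial_x^jw\|_2\lesssim K^{j-1/2}\|h\|_{L^2}$. The remaining bounds follow from Sobolev's inequality in $x$ and Bernstein's inequality in $t$.

Otherwise $\alpha=i$ and $k=\tau^{1/4}+O(1/\ell)$. Expanding $e^{i(k-\tau^{1/4})x}$ in a power series on $I_0$, we reduce to
$$w=\int_{\xi\sim K}e^{ix\xi-it\xi^4}\phi(\xi)\,d\xi,\qquad\|\phi\|_{L^2}\lesssim K^{3/2}\|h\|_{L^2}.$$
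The $L^\infty_tL^2_x$ bound is again Plancherel.

For the last two norms, consider the $TT^*$ kernel $\kappa=\int e^{ix\xi-it\xi^4}\psi(\xi/K)\,d\xi$ with $\psi\in C_c^\infty(0,\infty)$. Van der Corput's lemma and integration by parts give $|\kappa|\lesssim K(1+K|x|+K^4|t|)^{-1/2}$. They also give $|\kappa|\lesssim K(K^4|t|)^{-2}$ when $K^3|t|\gg|x|$. Thus
$$\int_{|x|\le\ell}\sup_t|\kappa|\,dx\lesssim K^2\gamma^{-1/2},\qquad\int\sup_{|x|\le\ell}|\kappa|\,dt\lesssim K^{-1}\gamma^{-1/2}.$$
This proves (2.3) and the estimate for $\mathcal B_\gamma$.

*Step 2: sources in $L^2$.* Apply (2.3) to each term of (2.2) for fixed $y$, and use Cauchy–Schwarz in $y$. For $j\le3$,
$$K^{-j}\|1_{I_m}\partial_x^j\mathcal D_\gamma(1_{I_{m'}}G)\|_{S_0}\lesssim e^{-c|m-m'|}K^{-3/2}\ell^{1/2}\|1_{I_{m'}}G\|_2.$$
All exponents in $S_0$ are at least $2$, so $\|w\|_{S_0}^2\lesssim\sum_m\|1_{I_m}w\|_{S_0}^2$. Since $K^{-3/2}\ell^{1/2}=\gamma^{-1/2}$, the first bound for $\mathcal D_\gamma$ follows.

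*Step 3: the other sources.* Let $[G]=\min(K^{-1/2}\|G\|_{L^2_tL^1_x},\,K\|G\|_{L^2_xL^1_t})$. The adjoint of $\mathcal D_\gamma$ is obtained by time reversal and complex conjugation. So Step 2 and duality give $\|\mathcal D_\gamma G\|_2\lesssim\gamma^{-3/4}[G]$.

Choose $\gamma_*=2^m\gamma\in(K^4/2,K^4]$. The resolvent identity gives
$$\mathcal D_\gamma=\mathcal D_{\gamma_*}+\sum_{\gamma'=\gamma,2\gamma,\dots,\gamma_*/2}i\gamma'\mathcal D_{\gamma'}\mathcal D_{2\gamma'}.$$
The $S(K,\gamma)$ norm increases with $\gamma$. The sum therefore contributes at most $C\sum\gamma'^{-1/4}[G]\lesssim\gamma^{-1/4}[G]$.

Finally, integrating by parts in $\tau$ in (2.2) shows that the kernel of $\partial_x^j\mathcal D_{\gamma_*}Q_{\le2K}$ is
$$O\big(K^{1+j}\langle K^4(t-t')\rangle^{-2}e^{-cK|x-y|}\big).$$
Young's and Bernstein's inequalities then give $\|\mathcal D_{\gamma_*}G\|_{S(K,\gamma_*)}\lesssim K^{-1}[G]$. ∎

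It follows that
$$\|\mathcal D_\gamma G\|_{X^s}\lesssim\gamma^{-1/4}\|G\|_{Y^s},\qquad\gamma\ge1.\tag{2.4}$$
Blocks with $K^4\ge\gamma$ are covered directly. For $K^4<\gamma$, apply the $L^2$ bound of Lemma 4 with $\gamma^{1/4}$ in place of $K$, together with Bernstein's inequality at time frequency $K^4$.

## 3. Local theory and reduction to an a priori estimate

### The linear problem

Consider $iu_t-u_{xxxx}=F$ on $[0,T]$ with data $(u_0,f,g)$. Fix $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=e^{-t}$ on $[0,\max(1,T)]$, and put
$$G_0=i(\zeta'+\zeta)e^{-it\mathcal H}u_0.$$
Then $\mathcal D_1G_0=\zeta e^{-it\mathcal H}u_0$. The spectral theorem gives
$$\big\|K^s\|Q_KG_0\|_2\big\|_{\ell^2}\lesssim\|u_0\|_{H^s},\qquad-2\le s<\tfrac12.\tag{3.1}$$
For smooth data with compact support in the respective open sets, the solution on $[0,T]$ is $e^tw$, where
$$w=\mathcal D_1(G_0+bF)+\mathcal B_1(bf,bg),\qquad b=1_{[0,T]}e^{-t}.\tag{3.2}$$

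Lemmas 3 and 4 give $\|Q_Kw\|_{S(K,1)}\lesssim d_K$, where
$$\|K^sd_K\|_{\ell^2}\lesssim\|(u_0,f,g)\|_{\mathbf D^s_T}+\|F\|_{Y^s}.$$
The constant is uniform for $T\le1$. We write $\|w\|_{S^s}=\|K^s\|Q_Kw\|_{S(K,1)}\|_{\ell^2}$. This norm controls the $X^s$ norm and the trace norms in (1.2).

We also have $\|Q_Kw\|_{L^\infty_tH^1}\lesssim Kd_K$. The equation and Bernstein's inequality give $\|\partial_tQ_Kw\|_{L^\infty_tH^{-1}}\lesssim K^3d_K$, so $\|Q_Kw\|_{L^\infty_tH^{-1}}\lesssim K^{-1}d_K$. By real interpolation, $\sum_KQ_Kw$ converges in $C_b(\mathbb R;H^s)$.

Thus the classical solution operator extends by density to $\mathbf D_T^s\times Y^s$. The extension satisfies (1.2), solves the equation in distributions, and attains the data. It can be restarted at any time $t_0$: this is classical for smooth $f,g,F$ vanishing near $t_0$, and such data are dense by (2.1).

### The nonlinear problem

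We have the trilinear estimate
$$\|u_1\bar u_2u_3\|_{Y^s}\lesssim\sum_{i=1}^3\|u_i\|_{X^s}\prod_{l\ne i}\|u_l\|_{X^{-1/2}}.\tag{3.3}$$
To prove it, order the frequencies of the factors as $K_1\ge K_2\ge K_3$. Put the first two factors in $L^\infty_xL^2_t$ and the third in $L^2_xL^\infty_t$. After normalization, the product has $L^2_xL^1_t$ norm at most
$$c_{K_1}K_1^{-s-3/2}K_2^{-1}K_3^{3/2},\qquad \|c\|_{\ell^2}\le1.$$
The sum over $K_2,K_3$ is $O(c_{K_1}K_1^{-s-1})$. The output frequency is at most $4K_1$ and $s+1>0$, so (3.3) follows.

**Definition.** A *solution* of (1.1) on $[0,T]$ is a function $u$ with $1_{[0,T]}u\in X^{-1/2}$ that equals the linear solution with forcing $F=\mu|u|^2u$.

For $T\le1$, the contribution of $F$ can be written as
$$1_{[0,T]}e^{\gamma t}\mathcal D_\gamma(1_{[0,T]}e^{-\gamma t}F),\qquad\gamma=1/T.$$
By Lemma 3 and (2.4), its norm from $Y^s$ to $X^s$ is $O(T^{1/4})$.

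The contraction principle gives existence for a time depending only on the $s=-\frac12$ norm of the data. The same estimate and restarting give uniqueness. By (3.3), the iterates stay bounded in $X^s$ for such a time, so $H^s$ regularity persists. Contraction in $X^s$ gives analytic dependence on short intervals. By composition, it holds on every compact interval of existence.

Theorem 1 is therefore reduced to bounding $\|u(t)\|_{H^{-1/2}}$.

### The a priori estimate

Let $N>1$ be a power of $2^{15}$ and put $n=N^{1/3}$. For $u\in S^{-1/2}$ write
$$u_n=Q_{\le n}u,\qquad u_K=Q_Ku\quad(K>n),\qquad v=Q_{\le N}u.$$
For dyadic $K\ge n$ define
$$(\gamma_K,m_K)=\begin{cases}(N^2/K^2,\ N^{3/2}/K),&K\le N,\\(1,\ K^{1/2}),&K\ge N,\end{cases}\qquad\beta_K=\frac{\|u_K\|_{S(K,\gamma_K)}}{m_K},$$
and
$$\beta(u)=\|\beta_K\|_{\ell^2}+N^{-1/2}\|v\|_{L^\infty_tL^2_x}.$$
Since $\gamma_n=n^4$ and $\gamma_K\le K^4$, Lemma 4 applies to every block. For fixed $N$, $\beta$ is an equivalent norm on $S^{-1/2}$.

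**Proposition 5.** *Let $a(t)=\mu e^{2t}1_{[0,T]}(t)$ with $0\le T\le1$. Suppose that $u\in S^{-1/2}$ satisfies*
$$u=\mathcal D_1(G_0+a|u|^2u)+\mathcal B_1(f,g),$$
*and that*
$$\big\|(N+K)^{-1/2}\|Q_KG_0\|_2\big\|_{\ell^2}+\|f\|_{H^{1/4}(\mathbb R)}+\|g\|_{L^2(\mathbb R)}\le\varepsilon\le1.\tag{3.4}$$
*Assume $\mu\ge0$ or $f=0$. If $\beta=\beta(u)\le1$, then*
$$\beta\le C_0(\varepsilon^{1/2}+\beta^2),$$
*where $C_0\ge1$ depends only on $\mu$.*

**Proof of Theorem 1, assuming Proposition 5.** Fix $\varepsilon$ so small that the conclusion of the proposition excludes the value $\beta=1/(2C_0)$.

Suppose a solution $u$ exists on $[0,T^*)$. By (2.1), we may restart it close to $T^*$ and assume that $T^*\le1$ and
$$\|\tilde f\|_{H^{1/4}}+\|\tilde g\|_{L^2}\le\varepsilon/2,\qquad(\tilde f,\tilde g)=1_{[0,T^*]}e^{-t}(f,g).$$
By (3.1) and dominated convergence, we can then fix $N$ so large that (3.4) holds for $(G_0,\tilde f,\tilde g)$. This does not require $u_0$ to be small.

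For $T<T^*$ set
$$u^T=\mathcal D_1\big(G_0+1_{[0,T]}e^{-t}\mu|u|^2u\big)+\mathcal B_1(\tilde f,\tilde g).$$
By causality, $u^T=e^{-t}u$ on $[0,T]$. Hence $u^T$ solves the equation in Proposition 5. So does $\vartheta u^0$ for $0\le\vartheta\le1$, with $a=0$ and scaled data.

By (2.1), these functions form a continuous path in $S^{-1/2}$ starting at $0$. Therefore $\beta(u^T)<1/(2C_0)$ for all $T<T^*$. This bounds $\|1_{[0,T]}u\|_{X^{-1/2}}$ uniformly in $T$. By (3.2) and (3.3), it also bounds $\|u(t)\|_{H^{-1/2}}$ on $[0,T^*)$. The solution therefore continues. ∎

Sections 4–7 prove Proposition 5. We write $L=L_1$. All constants are independent of $N$, $T$ and $\varepsilon$.

## 4. Reduction to a mass estimate

For $j\le3$, each norm of $K^{-j}\partial_x^ju_K$ below is at most $\beta_K$ times the corresponding entry.

| | $L^2_{t,x}$ | $L^\infty_tL^2_x$ | $L^\infty_xL^2_t$ | $L^2_tL^\infty_x$ | $L^2_xL^\infty_t$ |
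|---|---|---|---|---|---|
| $K\le N$ | $N^{1/2}$ | $N^{3/2}K^{-1}$ | $N^{3/2}K^{-5/2}$ | $NK^{-1}$ | $NK^{1/2}$ |
| $K\ge N$ | $K^{1/2}$ | $K^{1/2}$ | $K^{-1}$ | $1$ | $K^{3/2}$ |

**Lemma 6.** $\|\beta_K\|_{\ell^2}\lesssim\varepsilon+\beta^3+N^{-1/2}\|v\|_2$.

*Proof.* Using the same block notation for all functions, we have
$$u_K=\mathcal D_{\gamma_K}\big(i(\gamma_K-1)u_K+(G_0)_K+(a|u|^2u)_K\big)+\mathcal B_{\gamma_K}(f_K,g_K).$$
Apply Lemma 4 and divide by $m_K$. The first source occurs only for $K<N$ and contributes $O(N^{-1/2}\|u_K\|_2)$. Its $\ell^2$ norm is $O(N^{-1/2}\|v\|_2)$. The data contribute $O(\varepsilon)$ in $\ell^2$.

Expand $|u|^2u$ into products of blocks. Among the products with largest index $J$, let $F'_J$ collect those whose middle index is at most $N$, and let $F''_J$ collect the rest. Both have spectrum in $|\tau|\lesssim J^4$.

For $J\le N$, we have $F_J''=0$ and
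$$|F'_J|\lesssim|u_J|\big(|Q_{\le J}u|^2+|Q_{\le J/2}u|^2\big).$$
For $J>N$, we have $F'_J=2|v|^2u_J+v^2\bar u_J$. Its spectrum lies in $|\tau|\sim J^4$ when $J\ge4N$. The table gives
$$\|F'_J\|_{L^2_tL^1_x}\lesssim\beta^2\beta_JN\max(1,N/J),$$
$$\|F''_J\|_{L^2_xL^1_t}\lesssim\beta^2\beta_JJ^{-1}\sum_{N<I\le J}I^{-1}I^{3/2}\lesssim\beta^2\beta_JJ^{-1/2}.\tag{4.1}$$

After division by $m_K$, the corresponding factors in Lemma 4 are at most $N^{-1}\min(K/N,N/K)$ and $K^{1/2}$. By Lemma 3, the contribution of $a(F'_J+F''_J)$ to $\beta_K$ is therefore
$$\lesssim\beta^2\beta_J\min(J/K,K/J)^{1/2}.\tag{4.2}$$
Schur's test finishes the proof. ∎

It remains to prove
$$\|v\|_{L^\infty_tL^2_x}^2+\|v\|_2^2\lesssim(\varepsilon+\beta^4)N.\tag{M}$$

Write
$$Lv=a|v|^2v+E.$$
The functions $v$ and $Lv$ are band-limited and in $L^2$. So $v\in H^m_tH^4_x$ for every $m$, which justifies the integrations by parts below.

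With $\delta_h\varphi=\varphi(\cdot+h,x)-\varphi$, define
$$\|\varphi\|_{\mathcal T}=N^{-\frac12}\|\varphi\|_2+N^{-\frac32}\|\varphi\|_{L^2_xL^\infty_t}+N^{-1}\|\varphi\|_\infty+N\sup_{|h|\le N^{-4}}\|\delta_h\varphi\|_{L^\infty_xL^2_t}.$$
Multiplication by a bounded function of $x$ and convolution with an integrable kernel are bounded in this norm. So is multiplication by $b(t)$ as in Lemma 3, because $\|\delta_hb\|_{L^2}\lesssim|h|^{1/2}$.

**Lemma 7.** *We have $\|v\|_{\mathcal T}+N^{-1}\|v_x\|_{\mathcal T}\lesssim\beta$, and*
$$|\langle E,\varphi\rangle|\lesssim(\varepsilon+\beta^3)N\|\varphi\|_{\mathcal T},\qquad\|E\|_2\lesssim N^{3/2}.$$

*Proof.* For the first claim, sum the table. Use almost orthogonality in $L^2$, and note that $\delta_h$ gains a factor $(K/N)^4$ on $u_K$. The $L^\infty$ bounds follow by Gagliardo–Nirenberg from $\|v\|_{L^\infty_tL^2_x}\le\beta N^{1/2}$ and $\|v_{xx}\|_{L^\infty_tL^2_x}\lesssim\beta N^{5/2}$.

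In any of our mixed Lebesgue norms,
$$\|Q_{>N/2}\varphi\|\lesssim\sup_{|h|\le N^{-4}}\|\delta_h\varphi\|.$$
Hence, if $\Pi$ is a product of three functions of $\mathcal T$ norm at most $1$, the Leibniz rule for $\delta_h$ gives
$$\|Q_{>N/2}\Pi\|_{L^1_xL^2_t}\lesssim N^2,\qquad\|Q_{>N/2}\Pi\|_2\lesssim N^{3/2}.\tag{4.3}$$

Put $w=Q_{>N}u$. Then $w=Q_{>N/2}w$ and $\|w\|_{L^\infty_xL^2_t}\lesssim\beta/N$. We have
$$E=Q_{\le N}G_0+Q_{\le N}\Big(a\sum_JF''_J\Big)+Q_{\le N}\big(a(2|v|^2w+v^2\bar w)\big)-Q_{>N}(a|v|^2v).$$
We treat the four terms in turn.

- The first has $L^2$ norm $O(\varepsilon N^{1/2})$.
- By (4.1), the second has $L^2_xL^1_t$ norm $O(\beta^3N^{-1/2})$. By Bernstein, its $L^2$ norm is $O(N^{3/2})$.
- To pair the third with $\varphi$, put $w$ in $L^\infty_xL^2_t$ and apply (4.3) to the factors $av$, $v$, $Q_{\le N}\varphi$. Its $L^2$ norm is at most $C\|v\|_{L^2_xL^\infty_t}\|v\|_\infty\|w\|_{L^\infty_xL^2_t}\lesssim N^{3/2}$.
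- For the fourth, use (4.3) and $\|Q_{>N/2}\varphi\|_{L^\infty_xL^2_t}\lesssim N^{-1}\|\varphi\|_{\mathcal T}$. ∎

**Proof of (M) when $f=0$.** Pair the equation for $v$ with $2v_x$ and take real parts. Since $v(t,0)=0$, the time derivative and the cubic term drop out:
$$\int|v_{xx}(t,0)|^2dt=2\operatorname{Re}\int v_{xxx}(t,0)\overline{Q_{\le N}g}\,dt+2\operatorname{Re}\langle iv-E,v_x\rangle.$$
The table gives $\|v_{xxx}(\cdot,0)\|_{L^2}\lesssim N^2$. With Lemma 7, we obtain $\|v_{xx}(\cdot,0)\|_{L^2}\lesssim N$.

Now pair the equation with $1_{t<t_0}v$ and take imaginary parts:
$$\tfrac12\|v(t_0)\|_{L^2}^2+\int_{-\infty}^{t_0}\|v\|_{L^2_x}^2dt=\operatorname{Im}\int_{-\infty}^{t_0}v_{xx}(t,0)\overline{Q_{\le N}g}\,dt+\operatorname{Im}\langle E,1_{t<t_0}v\rangle.$$
The right side is $O((\varepsilon+\beta^4)N)$. ∎

From now on $a\ge0$ and $f$ is arbitrary.

## 5. The first Morawetz estimate

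### Lifting the boundary data

Let $J_0=N^{1/5}$. Redefine $f_{J_0}=Q_{\le J_0}f$ and $f_J=Q_Jf$ for $J_0<J\le N$, and likewise for $g$. Set
$$Z_J=(f_J+xg_J)\chi(2Jx),\qquad Z=\sum_{J_0\le J\le N}Z_J,\qquad V=v-Z.$$
Then $V=V_x=0$ at $x=0$, and $Z_J$ is supported in $x\le1/J$.

Put $\sigma_{J_0}=1$, and $\sigma_J=1/J$ for $J>J_0$. Bernstein's inequality and the embedding $H^{1/4}\subset L^4$ give
$$\|\partial_x^jZ_J\|_{L^2_tL^\infty_x}\lesssim\varepsilon J^j\sigma_J,\qquad\|Z_J\|_{L^4_tL^\infty_x}\lesssim\varepsilon,\qquad\|\partial_x^jZ_J\|_\infty\lesssim\varepsilon J^{j+1},\qquad\|LZ_J\|_2\lesssim\varepsilon J^{7/2}\sigma_J.\tag{5.1}$$
Summing in $J$, we get $\|Z\|_{L^4_tL^\infty_x}\lesssim\log N$ and
$$N^{-1/2}\|Z\|_{L^\infty_tL^2_x}+\|Z\|_{\mathcal T}+N^{-1}\|Z_x\|_{\mathcal T}\lesssim\varepsilon.\tag{5.2}$$
Thus $V$ satisfies (5.2) with $\beta+\varepsilon$ on the right. Its equation is
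$$LV=a|V|^2V+E+\Phi-LZ,\qquad\Phi=a(|v|^2v-|V|^2V).\tag{5.3}$$
Here
$$|\Phi|\lesssim\sum_J\Phi_J,\qquad\Phi_J=a|Z_J|(|V|^2+|Z|^2).$$
Putting $Z_J$ in $L^2_tL^\infty_x$ gives $\|\Phi\|_2\lesssim N^{3/2}$.

### The Morawetz identity

Fix a smooth nondecreasing function $\omega_*$ that is constant for $x\le-1$ and equals $1-(1+x)^{-3/2}$ for $x\ge0$. For $R>0$ put
$$\omega(x)=\omega_*(x/R),\qquad\Lambda=2\omega\partial_x+\omega'.$$

Suppose $LU=a|U|^2U+G$, either on the line or on the half-line with $U=U_x=0$ at $x=0$. Pair this equation with $\Lambda U$ and take real parts. The term containing $iU_t$ is a total time derivative. There are no boundary terms, since $\omega(0)=0$. Integration by parts gives
$$\int\mathfrak q(U)\,dt+\frac12\iint a\omega'|U|^4=\operatorname{Re}\langle iU-G,\Lambda U\rangle,\tag{5.4}$$
where
$$\mathfrak q(U)=\int\Big(4\omega'|U_{xx}|^2-3\omega'''|U_x|^2+\tfrac12\omega^{(5)}|U|^2\Big)dx.$$

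**Lemma 8.** *For $U\in H^2_0(\mathbb R_+)$, we have $\mathfrak q(U)\gtrsim\int\omega'|U_{xx}|^2dx\gtrsim R^{-1}\int_0^R|U_{xx}|^2dx$.*

*Proof.* With $y=R+x$, we have $\omega'=\frac32R^{3/2}y^{-5/2}$. Extend $U$ by zero to $0<y<R$, write $U=y^{11/4}\phi(\log y)$, and apply Plancherel to $\phi$. Put $z=\frac{11}4+i\eta$.

Up to a common positive factor, $\int\omega'|U_{xx}|^2$ has symbol $|z|^2|z-1|^2$, while $\mathfrak q$ has symbol
$$4|z|^2|z-1|^2-\frac{105}4|z|^2+\frac{3465}{32}=4\eta^4+\frac{65}4\eta^2+\frac{77}{32}\gtrsim|z|^2|z-1|^2.\qquad∎$$

**Lemma 9.** $\displaystyle\mathcal M:=\sup_{r>0}\frac1r\iint_{x\le r}\big(|V_{xx}|^2+a|V|^4\big)\lesssim N^2$.

*Proof.* The quantity $\mathcal M$ is finite because $V_{xx}\in L^\infty_xL^2_t$ and $V\in L^\infty$. Put $V^\sharp=|V_x|+|V|/x$. The boundary conditions give
$$\|V^\sharp\|^2_{L^2(0,r)}\lesssim\|V_x\|^2_{L^2(0,r)}\lesssim\|V\|_{L^2(0,r)}\|V_{xx}\|_{L^2(0,r)}.$$
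Together with Poincaré's inequality, this yields
$$\|\partial_x^jV\|_{L^2(x\le r)}\lesssim r^{\frac52-j}\mathcal M^{\frac12}\qquad(j\le2),\tag{5.5}$$
$$\|V^\sharp\|_{L^2(x\le r)}\lesssim r^{\frac32}\mathcal M^{\frac12},\qquad\|V^\sharp\|_{L^4_tL^2_x(x\le r)}\lesssim(rN\mathcal M)^{\frac14}.\tag{5.6}$$
By (5.1), $\|\Phi_I\|_{L^{4/3}_tL^2_x}\lesssim I^{-1/2}(\mathcal M^{1/2}+N)$. So any function $\Psi$ that obeys the bounds (5.6) at $r=1/I$ satisfies
$$\iint(|LZ_I|+\Phi_I)|\Psi|\lesssim I^2\sigma_I\mathcal M^{\frac12}+I^{-\frac34}(N\mathcal M)^{\frac14}(\mathcal M^{\frac12}+N).\tag{5.7}$$

Since $x\omega'\lesssim1$, we have $|\Lambda V|\lesssim V^\sharp$. The formula $V/x=\int_0^1V_x(t,\vartheta x)\,d\vartheta$ also gives $\|\Lambda V\|_{\mathcal T}\lesssim\|V_x\|_{\mathcal T}\lesssim N$. Both bounds are uniform in $R$.

Apply (5.4) to (5.3). Use Lemmas 7 and 8, sum (5.7) over $I$, and take the supremum over $R$. We obtain
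$$\mathcal M\lesssim N^2+N\mathcal M^{1/2}+(N\mathcal M)^{1/4}(\mathcal M^{1/2}+N).$$
Hence $\mathcal M\lesssim N^2$. ∎

## 6. The second Morawetz estimate

Lemma 9 is too weak to control the flux caused by the low frequencies of $f$. The next lemma gains a factor $(J/N)^{1/2}$ at distance $1/J$ from the boundary.

**Lemma 10.** *For $J_0\le J\le N$,*
$$\iint_{x\le1/J}\big(J^5|V|^2+Ja|V|^4\big)\lesssim N^{3/2}J^{1/2}.$$

*Proof.* Set $R=1/J$ and $K=(NJ)^{1/2}$. The desired bound is $KN$. We use repeatedly that
$$\max(J,N^{3/5})\le K\le N,\qquad\frac{N^2}{KR}=KN,\qquad\frac{RN^3}{K^2}=\Big(\frac NK\Big)^4\le N^{8/5}\le KN.\tag{6.1}$$

**Step 1: passing to the line.** In this proof $x\in\mathbb R$. Let
$$\theta(x)=1_{x>0}(1-\chi(Kx)),\qquad W=\theta V,\qquad P_I=\chi(-i\partial_x/I),\qquad P=P_K,\qquad U=PW.$$
Then $\|W\|_{L^\infty_tL^2_x}+\|W\|_2\lesssim N^{1/2}$ and $\|W\|_\infty\lesssim N$.

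For $r\ge1/K$, put $\rho_r=(1+x_+/r)^{-1}$. These weights satisfy $\rho_r(x)\le(1+K|x-y|)\rho_r(y)$. Hence $P$, $K^{-1}\partial_xP$ and $P_I$ with $I\sim K$ are uniformly bounded on Lebesgue spaces weighted by fixed powers of them. By (5.5) and Lemma 9,
$$\|\rho_r^m\partial_x^jW\|_2+\|\rho_r^m\partial_x^jU\|_2\lesssim r^{\frac52-j}N\qquad(j\le2,\ m>\tfrac52-j).\tag{6.2}$$

For $I\sim K$, the function $(1-P_I)\varphi$ is the convolution of $\varphi_{xx}$ with a kernel of size $O(K^{-1}\langle Kx\rangle^{-10})$. Thus, for $\rho=\rho_r^{\pm3/4}$,
$$K^{\frac32}\|\rho(1-P_I)\varphi\|_{L^\infty_x}+K^2\|\rho(1-P_I)\varphi\|_{L^2_x}\lesssim\|\rho\varphi_{xx}\|_{L^2_x}.\tag{6.3}$$
Write $W_l=P_{K/16}W$ and $W_h=W-W_l$. Then
$$\|\rho_r^{3/4}W_h\|_{L^2_tL^\infty_x}\lesssim K^{-3/2}r^{1/2}N.\tag{6.4}$$

The equation for $W$ is $LW=a|W|^2W+G+\Gamma$, where
$$G=\theta(E+\Phi-LZ),\qquad\Gamma=-[\partial_x^4,\theta]V+a(\theta-\theta^3)|V|^2V.$$
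Only the $Z_I$ with $I\le K$ meet the support of $\theta$. Therefore
$$\|G\|_2\lesssim N^{3/2}+K^{5/2}\lesssim K^{5/2}.\tag{6.5}$$
Writing $\theta'V_{xxx}=(\theta'V_{xx})_x-\theta''V_{xx}$ and using (5.5), we get
$$\Gamma=\Gamma_0+K^{-1}\partial_x\Gamma_1,\qquad\operatorname{supp}\Gamma_i\subset\{1\le Kx\le2\},\qquad\|\Gamma_i\|_2\lesssim K^{3/2}N.\tag{6.6}$$
Here the cubic part of $\Gamma$ has $L^2$ norm $O(K^{-5/2}N^3)$, which is acceptable because $K^4\ge N^2$.

**Step 2: the Morawetz identity for $U$.** Put $\mathcal C=P(|W|^2W)-|U|^2U$ and $\Psi=P\Lambda U$. The right side of (5.4) is
$$\operatorname{Re}\big(\langle iU,\Lambda U\rangle-\langle G+\Gamma,\Psi\rangle-\langle a\mathcal C,\Lambda U\rangle\big).$$

Since $1/R\le K$, we have $\|\Lambda U\|_{\mathcal T}+\|\Psi\|_{\mathcal T}\lesssim K$. So $\langle iU,\Lambda U\rangle$ and $\langle\theta E,\Psi\rangle$ are $O(KN)$.

For $r\ge1/K$, we have $\|\rho_r^2\Psi\|_{L^2_x}\lesssim\|\rho_r^2V^\sharp\|_{L^2_x}$. Summing over dyadic multiples of $r$ shows that $\Psi$ obeys the bounds (5.6). By (5.7),
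$$|\langle\theta(\Phi-LZ),\Psi\rangle|\lesssim\sum_{J_0\le I\le K}\big(I^2\sigma_IN+I^{-3/4}N^{7/4}\big)\lesssim KN+N^{8/5}\lesssim KN.$$

Since $|\omega|\lesssim|x|/R$ and $\omega'\lesssim1/R$, (6.2) gives $\|\langle Kx\rangle^{-4}\Lambda U\|_2\lesssim R^{-1}K^{-5/2}N$. With (6.6), this yields
$$|\langle\Gamma,\Psi\rangle|\lesssim N^2/(KR)=KN.$$

Finally, the integrands of $\mathfrak q(U)$ and $\mathfrak q(\theta U)$ differ only where $x\le2/K$. Hence
$$\int|\mathfrak q(U)-\mathfrak q(\theta U)|\,dt\lesssim R^{-1}\sum_{j\le2}K^{4-2j}\|\partial_x^jU\|^2_{L^2(x\le2/K)}\lesssim KN.$$
Lemma 8 applies to $\theta U$. We conclude that
$$\frac1R\iint_{0\le x\le R}\big(|(\theta U)_{xx}|^2+a|U|^4\big)\lesssim KN+|\operatorname{Re}\langle a\mathcal C,\Lambda U\rangle|.\tag{6.7}$$
To estimate the last term, split $\Lambda=\Lambda'+2\partial_x$, where $\Lambda'=2(\omega-1)\partial_x+\omega'$.

**Step 3: the contribution of $\Lambda'$.** Insert $W=W_l+W_h$ into $\mathcal C$. The terms without $W_h$ cancel. Let $\mathcal C_1$ collect the terms with exactly one $W_h$, and let $\mathcal C_2$ collect the rest. We use
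$$|\partial_x^l(\omega-1)|\lesssim R^{-l}\rho_R^{3/2+l}.$$
By Hölder and (6.4),
$$|\langle a\mathcal C_2,\Lambda'U\rangle|\lesssim K\|W\|^2_{L^\infty_tL^2_x}\|\rho_R^{3/4}W_h\|^2_{L^2_tL^\infty_x}\lesssim RN^3K^{-2}.$$

The frequencies of $W_l$ are at most $K/8$, and the symbol of $P$ equals $1$ on $[-K,K]$. So $\mathcal C_1$ has no frequencies in $|\xi|<3K/4$. We may therefore replace $\Lambda'U$ by $(1-P_{K/4})\Lambda'U$ when pairing with $\mathcal C_1$. By (6.2),
$$\|\rho_R^{-3/4}(\Lambda'U)_{xx}\|_2\lesssim\sum_{j=0}^3R^{j-3}\|\rho_R^{15/4-j}\partial_x^jU\|_2\lesssim KR^{1/2}N.$$
Also $\|\rho_R^{3/4}\mathcal C_1\|_{L^2_tL^1_x}\lesssim K^{-3/2}R^{1/2}N^2$ by (6.4). Using (6.3), we obtain $|\langle a\mathcal C_1,\Lambda'U\rangle|\lesssim RN^3K^{-2}$.

Both contributions are $O(KN)$ by (6.1).

**Step 4: a pointwise bound.** Define
$$A(t)=\sup_{I>0}I\,\|(1-P_I)W(t)\|_{L^\infty_x}.$$
We claim that $\|A\|_{L^2}\lesssim N$.

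Split $W=\chi(x)W+(1-\chi(x))W$. The first piece has Lipschitz constant $O(\|V_{xx}(t)\|_{L^2(0,2)})$. Its $L^2_t$ norm is $O(N)$ by Lemma 9.

The second piece equals $\sum_{n\le I'\le N}1_{x>0}(1-\chi(x))u_{I'}$. Put $A_{I'}(t)=\sum_{j\le2}I'^{\,1-j}\|\partial_x^ju_{I'}(t)\|_{L^\infty_x}$. The contribution of this piece to $A$ is at most
$$C\sup_I\sum_{I'}\min(I/I',I'/I)A_{I'}\lesssim\Big(\sum_{I'}A_{I'}^2\Big)^{1/2}.$$
The table gives $\|A_{I'}\|_{L^2}\lesssim N\beta_{I'}$, which proves the claim.

By Bernstein, $\|W\|_{L^\infty_x}\lesssim(IN)^{1/2}+A/I$ for every $I>0$. Optimizing in $I$, we get
$$\|W\|^3_{L^\infty_x}\lesssim NA,\qquad\|W_h\|_{L^\infty_x}\lesssim A/K,\qquad\int_0^1\|W\|^6_{L^6_x}dt\lesssim N\int_0^1(NA)^{4/3}dt\lesssim N^{11/3}.\tag{6.8}$$

**Step 5: the contribution of $2\partial_x$.** Since $\operatorname{Re}\int|U|^2U\bar U_x\,dx=0$, this contribution is $\int a\,\mathcal I\,dt$, where
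$$\mathcal I(t)=2\operatorname{Re}\int|W|^2W\,\overline{\partial_xP^2W}\,dx.$$

Let $\Sigma=\{\xi_1-\xi_2+\xi_3-\xi_4=0\}$, with the measure given by Parseval's formula. For a function $h$, write $\Delta h=h(\xi_1)-h(\xi_2)+h(\xi_3)-h(\xi_4)$. With hats now denoting spatial Fourier transforms, symmetrization gives
$$\mathcal I=\frac i2\int_\Sigma\Delta h\ \hat W(\xi_1)\overline{\hat W(\xi_2)}\hat W(\xi_3)\overline{\hat W(\xi_4)},\qquad h(\xi)=\xi\,\chi(\xi/K)^2.$$

Parametrize $\Sigma$ by $(\xi,\xi+p,\xi+p+q,\xi+q)$ and set $\xi_*=\xi+\vartheta_1p+\vartheta_2q$. Then $\Delta h=pq\int_{[0,1]^2}h''(\xi_*)\,d\vartheta$. Hence
$$\Delta h=\mathfrak b\,\Delta(\xi^4),\qquad\mathfrak b=\frac1{\mathcal Q}\int_{[0,1]^2}h''(\xi_*)\,d\vartheta,\qquad\mathcal Q=12\int_{[0,1]^2}\xi_*^2\,d\vartheta.$$
The quadratic form $\mathcal Q$ is positive definite on $\Sigma$. The symbol $\mathfrak b$ has two properties.

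(i) It vanishes when all $|\xi_j|\le K$. Indeed, $\xi_*$ is a convex combination of the $\xi_j$, and $h''=0$ on $[-K,K]$.

(ii) The symbols $\mathfrak b$ and $K^{-1}\xi_j\mathfrak b$ are Fourier transforms of measures $\nu$ with $\int\langle Ky\rangle\,d|\nu|\lesssim K^{-3}$.

To prove (ii), scale to $K=1$. By (i), we may replace $1/\mathcal Q$ by a smooth function that agrees with it outside a small neighbourhood of the origin. This function and its products with $\xi_j$ are symbols of negative order. Their kernels are therefore integrable and rapidly decreasing. The other factor is an average of the Schwartz function $h''$ composed with a bounded family of linear forms. It is thus the Fourier transform of a measure with finite moments. This proves (ii).

Let $B(W_1,W_2,W_3,W_4)$ be the form with symbol $\mathfrak b$, and put $B(t)=B(W,W,W,W)$. By (ii), the form is an average of integrals of products of translates. It therefore satisfies Hölder's inequality with constant $O(K^{-3})$.

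The equation for $W$ gives
$$B'(t)=-2\mathcal I-4B(t)+\mathcal R(t).$$
Here $\mathcal R$ is a sum of four terms. In each of them, one argument $W$ is replaced by $-i(a|W|^2W+G+\Gamma)$. Since $a$ has bounded variation and is supported in $[0,1]$,
$$\Big|\int a\,\mathcal I\,dt\Big|\lesssim\sup_t|B(t)|+\int_0^1|\mathcal R|\,dt.$$
The first term is $O(K^{-3}\|W\|^4_{L^\infty_tL^4_x})=O((N/K)^3)$.

By (i), the form vanishes when three of its arguments equal $W_l$. So in each term of $\mathcal R$ we may assume that one of the three remaining arguments is $W_h$. We estimate the three sources separately.

- By (6.8), the source $a|W|^2W$ contributes
$$\lesssim K^{-3}\int\|W\|^2_{L^2_x}\|W\|^3_{L^\infty_x}\|W_h\|_{L^\infty_x}dt\lesssim K^{-4}N^2\int A^2dt\lesssim(N/K)^4.$$
- By (6.5) and (6.8), the source $G$ contributes
$$\lesssim K^{-3}K^{5/2}N^{11/6}\le N^{8/5}.$$
- For $\Gamma$, use (ii), (6.6), and (6.4) with $r=1/K$. The moment bound in (ii) and the support of $\Gamma_i$ allow us to insert the weight on $W_h$. The contribution is
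$$\lesssim K^{-3}\sum_i\|\Gamma_i\|_2\,\|\rho_{1/K}^{3/4}W_h\|_{L^2_tL^\infty_x}\|W\|_{L^\infty_tL^2_x}\|W\|_\infty\lesssim(N/K)^{7/2}.$$

All of these are $O(KN)$ by (6.1). Hence the left side of (6.7) is $O(KN)$.

**Step 6: returning to $V$.** On $x>0$ we have
$$V-U=(1-\theta)V+(1-P)W,\qquad V-\theta U=(1-\theta^2)V+\theta(1-P)W.$$
On the region $0\le x\le R$, the bounds (5.5), (6.2) and (6.3) give
$$\|V-U\|_{L^2_tL^\infty_x}\lesssim K^{-3/2}R^{1/2}N,\qquad\|V-\theta U\|_2\lesssim K^{-2}R^{1/2}N.$$
Also $\|V-U\|_{L^\infty_tL^2_x}\lesssim N^{1/2}$. Therefore
$$\iint_{0\le x\le R}\big(R^{-1}|V-U|^4+R^{-5}|V-\theta U|^2\big)\lesssim(N/K)^3+N^2(KR)^{-4}\lesssim KN.$$
Combining this with (6.7) and Poincaré's inequality for $\theta U$ proves the lemma. ∎

## 7. Completion of the proofs

**Proof of (M) when $a\ge0$.** Pair (5.3) with $1_{t<t_0}V$ and take imaginary parts. Since $V=V_x=0$ at $x=0$,
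$$\tfrac12\|V(t_0)\|_{L^2}^2+\int_{-\infty}^{t_0}\|V\|_{L^2_x}^2dt=\operatorname{Im}\langle E+\Phi-LZ,\,1_{t<t_0}V\rangle.$$

By Lemma 7, the term with $E$ is $O((\varepsilon+\beta^3)(\varepsilon+\beta)N)$.

By (5.1) and Lemma 10,
$$\iint|LZ||V|\lesssim\varepsilon\sum_{J_0\le J\le N}J\sigma_J\,N^{3/4}J^{1/4}\lesssim\varepsilon\big(N+J_0^{5/4}N^{3/4}\big)\lesssim\varepsilon N.$$

Next, $\Phi_J|V|\lesssim|Z_J|(a|V|^3+|Z|^3)$ and $\|Z_J\|_4\lesssim\varepsilon J^{-1/4}$. Hölder's inequality and Lemma 10 give
$$\iint|\Phi||V|\lesssim\varepsilon\sum_{J_0\le J\le N}J^{-1}\big((N^{3/2}J^{1/2})^{3/4}+\log^3N\big)\lesssim\varepsilon N^{9/8}J_0^{-5/8}=\varepsilon N.$$

Together with (5.2), these bounds prove (M). ∎

Lemma 6 and (M) give $\beta\lesssim\varepsilon^{1/2}+\beta^2$. This proves Proposition 5, and hence Theorem 1.

**Proof of Theorem 2.** Replace $\ell^2$ by $\ell^q$ in $X^{-1/2}$, $Y^{-1/2}$ and $S^{-1/2}$. The dyadic sums in Sections 2 and 3 use only Schur's test, dominated convergence and real interpolation. They remain valid for $q<\infty$, with $H^{-1/2}$ replaced by $B^{-1/2}_{2,q}$. In particular, interpolating (3.1) between $s=-1$ and $s=0$ gives
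$$c_K:=K^{-1/2}\|Q_KG_0\|_2\in\ell^q.$$

In the definition of $\beta$ and in (3.4), use the sequence norm
$$\|\cdot\|_{\ell^2(K\le N)}+\|\cdot\|_{\ell^q(K>N)}.$$
The first term of (3.4) is then at most
$$\Big(\sum_{K\le N}\frac KNc_K^2\Big)^{1/2}+\|c_K\|_{\ell^q(K>N)},$$
which tends to $0$ as $N\to\infty$.

The matrix in (4.2) decays geometrically away from the diagonal. It is therefore bounded in the new norm, uniformly in $N$, and Lemma 6 holds. After Lemma 6, the blocks with $K>N$ enter only through $\sup_K\beta_K$. The rest of the proof is unchanged. ∎
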